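# Nonlocal damping and the temperature dependence of dark soliton lifetimes in trapped condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

The decay of a dark soliton in a harmonically trapped Bose gas is studied analytically within the dissipative Gross-Pitaevskii equation, with position-dependent damping. We prove a formula, asymptotically exact in the Thomas-Fermi limit, for the growth rate of small soliton oscillations. Besides the known term from the soliton core, it contains a nonlocal term: the soliton drives a sound field across the whole cloud, and this field is damped as well. For the *ab initio* damping of the stochastic Gross-Pitaevskii equation, the formula gives the temperature dependence of the lifetime $\tau$ without free parameters. The scaling $\tau\sim T^{-4}$ found numerically for $k_BT\sim\mu$ (Cockburn *et al.*, Phys. Rev. A **84**, 043640 (2011)) is recovered as an effective exponent within a crossover. The limiting laws are $\tau\propto T^{-2}$ at high temperature and $\tau\propto T^{-3}$ at low temperature. In the latter regime the dissipation occurs at the edge of the condensate, and local theories overestimate the lifetime by an exponentially large factor.

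## I. Introduction

Dark solitons in elongated Bose-Einstein condensates can survive long enough to oscillate in the trap [1,2]. At zero temperature they do so at $1/\sqrt2$ times the trap frequency [3]. Because their effective mass is negative, contact with a thermal cloud increases the amplitude until the density notch can no longer be seen. For scattering of thermal excitations, the lifetime is predicted to scale as $T^{-4}$ when $k_BT\ll\mu$ [4,5].

Cockburn *et al.* [6,7] studied this decay with the stochastic Gross-Pitaevskii equation (SGPE). They found that the mean lifetime is well reproduced by the noise-free dissipative equation (DGPE) with the same damping $\gamma(z)$. They also found $\tau\sim T^{-4}$ for $0.8\lesssim k_BT/\mu\lesssim1.6$, and interpreted this as an extension of the low-temperature law. Their analytical theory is local, since only the damping within a few healing lengths of the soliton enters. Other treatments [8–10] likewise use a local friction coefficient.

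However, $\gamma(z)$ peaks at the edge of the cloud and is exponentially small at its center when the gas is cold. We show that locality then fails. Section II sets out the model. Section III derives the decay rate for a general damping profile, with proofs, and Sec. IV obtains its temperature dependence. No simulations are used. The numbers quoted are evaluations of the series given below.

## II. Theoretical approach

### A. Dissipative model and soliton lifetime

We set $\hbar=m=k_B=\mu=1$ and measure density in units of $\mu/g$. With $\varepsilon=\hbar\omega_z/\mu$, define

$$R=\frac{\sqrt2}{\varepsilon},\qquad x=\frac zR,\qquad n=(1-x^2)_+,\qquad \delta=\varepsilon^{2/3},\qquad \sigma=\min(|1-x^2|,1)+\delta .$$

Here $R$ and $n$ are the Thomas-Fermi radius and density, and $\delta$ is the relative width of the edge layer. We use the DGPE in the form adopted for the analytical work of Ref. [7],

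$$[i-\gamma(z)]\,\partial_t\psi=\left[-\tfrac12\partial_z^2+x^2+|\psi|^2-1\right]\psi. \tag{1}$$

Let $\eta>0$ be the ground state. Let $\varphi$ be the black soliton, that is, the odd state of lowest free energy, with $\varphi>0$ for $z>0$ [11]. Put $\rho=\eta^2-\varphi^2$ and

$$L_0=-\tfrac12\partial_z^2+x^2-1+\eta^2,\qquad L_-=L_0-\rho,\qquad L_+=L_0+2\eta^2-3\rho .$$

Writing $\psi=\varphi+u+iv$ and linearizing, modes $(u,v)=(U,W)e^{\lambda t}$ obey

$$(L_++\lambda\gamma)U=-\lambda W,\qquad (L_-+\lambda\gamma)W=\lambda U. \tag{2}$$

We define the lifetime as $\tau=1/\Gamma$, where $\Gamma=\max\operatorname{Re}\lambda$. A small oscillation grows from amplitude $A_0$ to $A_1$ in a time $\tau\ln(A_1/A_0)$.

### B. Closed form of the dissipation

The damping used in Ref. [7], following Ref. [12], is

$$\gamma=\frac{\alpha}{T}\iint S\,(1+N_1)N_2N_3\,dE_2\,dE_3,\qquad \alpha=\frac{4ma^2\mu}{\pi\hbar^2}.$$

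Here $a$ is the scattering length, $N_i=[e^{(E_i+\Delta)/T}-1]^{-1}$ and $E_1=E_2+E_3+\Delta$. The quantity $\Delta(z)$ is the Hartree-Fock potential measured from $\mu$, equal to $|1-x^2|$ in the Thomas-Fermi approximation. The factor $S$ is one if $\sqrt{E_1}<\sqrt{E_2}+\sqrt{E_3}$, that is, if $4E_2E_3>\Delta^2$, and zero otherwise.

Expanding the Bose factors gives

$$(1+N_1)N_2N_3=\sum_{p,q\ge1}\min(p,q)\,e^{-[p(E_2+\Delta)+q(E_3+\Delta)]/T}.$$

Termwise integration then yields

$$\gamma=\alpha T\,\Phi(\Delta/T),\qquad 
\Phi(y)=\sum_{p,q\ge1}\frac{\min(p,q)}{\sqrt{pq}}\;y\,K_1(\sqrt{pq}\,y)\,e^{-(p+q)y}. \tag{3}$$

The first term has the Bessel form familiar from the theory of condensate growth [13].

Alternatively, set $r_i=1+E_i/\Delta$ for $i=2,3$, and $r_1=r_2+r_3$. Then

$$y\Phi(y)=\iint_{4(r_2-1)(r_3-1)>1}\ \prod_{i=1}^3\frac{y/2}{\sinh(yr_i/2)}\;dr_2\,dr_3 ,$$

with $r_2,r_3>1$. Hence $y\Phi(y)$ is decreasing, and

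$$\Phi\sim C_\infty/y\quad(y\to0),\qquad \Phi\sim\sqrt{\pi y/2}\;e^{-3y}\quad(y\to\infty). \tag{4}$$

Using $r_1$ and $s=r_2/r_1$ as variables, we find

$$C_\infty=\int_0^1\frac{2\,ds}{1+\sqrt{1-3s(1-s)}}=\frac4{\sqrt3}\ln(2+\sqrt3)-\frac83\ln2\approx1.19 .$$

We shall also need

$$C_*=\int_0^\infty y\,\Phi(y)\,dy=\sum_{p,q\ge1}\frac{\min(p,q)}{(pq)^2}\,J\!\left(\frac{p+q}{\sqrt{pq}}\right)\approx0.47,$$

where

$$J(s)=\int_0^\infty y^2e^{-sy}K_1(y)\,dy=\frac{s^2+2}{(s^2-1)^2}-\frac{3s\operatorname{arcosh}s}{(s^2-1)^{5/2}} .$$

## III. Analytical approach for the decay rate

### A. Core and halo contributions

We first allow any even, continuous profile $\gamma\ge0$, which may depend on $\varepsilon$. Define

$$k=\frac{R\gamma(0)}3,\qquad b(x)=R\gamma n,\qquad \Gamma_0=\gamma(0)+\varepsilon\int_0^1\gamma n\,dx ,$$

and suppose that $\Gamma_0>0$. As $\varepsilon\to0$ we assume the following.

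* **(H1)** $\gamma\sigma\le B\varepsilon$ and $k\le k_0<1$, with $B$ and $k_0$ fixed. This is the subcritical regime of Ref. [7]. Sound may be damped at a rate comparable to the trap frequency.
* **(H2)** $\gamma(z)=[1+o(1)]\gamma(0)$ uniformly for $|z|\le\varepsilon^{-1/2}$. The case $\gamma(0)=0$ is allowed.
* **(H3)** $\varepsilon^{7/3}\|\gamma\|_\infty=o(\Gamma_0)$. Thus the damping is not confined to the thin edge layer.

The sound field, which we call the halo, is described by the bounded solution of

$$\partial_x(n\,\partial_xh)=(\Lambda^2+2\Lambda b)\,h\quad(0<x<1),\qquad h(0)=1,\qquad n\,\partial_xh\to0\ \ (x\to1). \tag{5}$$

**Theorem 1.** *Under (H1)–(H3) and for small $\varepsilon$, Eq. (2) has exactly two eigenvalues $\lambda,\bar\lambda$ with positive real part. They satisfy $R\lambda=\Lambda_0+o(1)$, where $\Lambda_0=k+i\sqrt{1-k^2}$, and*

$$\Gamma=[1+o(1)]\left[\frac{\gamma(0)}3+\frac{\varepsilon}{2\sqrt2}\int_0^1\gamma\,n\,|h|^2\,dx\right], \tag{6}$$

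*with $h$ evaluated at $\Lambda=\Lambda_0$.*

The value $\Lambda_0$ and the first term of Eq. (6) agree with the local theory [6]. The second term is new. It arises because the phase step across the soliton depends on its velocity, so an oscillating soliton modulates the phase on both sides of the cloud. The error in Eq. (6) is relative, and the formula therefore remains accurate when the halo term dominates.

For weak damping, $\Lambda_0\to i$ and $b\to0$, and Eq. (5) becomes Legendre's equation:

$$h=\frac{P_\nu(x)}{P_\nu(0)},\qquad \nu=\frac{\sqrt5-1}2,\qquad P_\nu(0)\approx0.410 . \tag{7}$$

The rest of this section proves Theorem 1. Norms and inner products are those of $L^2(dz)$, antilinear in the first argument. Primes denote $\partial_z$, and $c,C>0$ are constants independent of $\varepsilon$.

We first check that $h$ is well defined. Let $\mathcal D$ be a closed neighborhood of the arc $\{k+i\sqrt{1-k^2}:0\le k\le k_0\}$. Since $0\le b\le\sqrt2B$, we can fix it so that $\operatorname{Im}\Lambda>0$ and $\operatorname{Re}(\Lambda^2+2\Lambda b)>-2$ on $\mathcal D$.

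A bounded solution with vanishing flux at $x=1$ is a multiple of the unique solution of the Volterra equation

$$h_1(x)=1+\int_x^1\frac{dx_1}{n(x_1)}\int_{x_1}^1(\Lambda^2+2\Lambda b)h_1\,dx_2 .$$

If $h_1(x_0)=0$ for some $x_0\in[0,1)$, integration by parts gives

$$\int_{x_0}^1\left[n|\partial_xh_1|^2+(\Lambda^2+2\Lambda b)|h_1|^2\right]dx=0 .$$

This contradicts the Legendre inequality $\int_0^1n|\partial_xf|^2dx\ge2\int_0^1|f|^2dx$, valid when $f(0)=0$. Hence $h=h_1/h_1(0)$ exists and has no zeros.

By the Arzelà-Ascoli theorem and uniqueness, $h$ converges uniformly whenever $\Lambda$ converges and $b$ converges weakly-$*$. Compactness then gives $c\le|h|\le C$.

### B. Stationary states

We use the following results of Gallo and Pelinovsky (Ref. [14], Theorem 1, Proposition 2.1 and Lemma 2.2). With $\delta_1=(\varepsilon/2)^{2/3}$,

$$\eta=\delta_1^{1/2}\,u_0\big((1-x^2)/\delta_1\big)+O(\varepsilon)$$

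uniformly on $\mathbb R$. The Hastings-McLeod function $u_0(y)$ is positive and increasing, $u_0^2-y_+$ is bounded, and $\inf(3u_0^2-y)>0$. It follows that

$$|\eta^2-n|\le C\delta,\qquad \eta^2\ge c\sigma\ \ (|x|\le1+\delta),\qquad Q:=x^2-1+3\eta^2\ge c\sigma . \tag{8}$$

For $z\ge R$ the potential of $L_0$ is thus at least $c\sigma$, and $\eta''\ge c\sigma\eta$. Consequently

$$\|\eta\|^2_{z>R}\le CR\delta^2, \tag{9}$$

and $\eta$ decays at least at a fixed exponential rate beyond $2R$.

The ratio $\zeta=\varphi/\eta$ satisfies

$$(\eta^2\zeta')'=-2\eta^4\zeta(1-\zeta^2),\qquad \zeta(0)=0,\qquad \eta^2\zeta'\to0\ \ (z\to\infty).$$

If $\zeta$ reached 1, the flux $\eta^2\zeta'$ would be positive and increasing from then on, which is impossible. So $0<\zeta<1$ and $\zeta'>0$ for $z>0$.

Any local limit of $\zeta$ as $\varepsilon\to0$ is therefore $0$ or $\tanh z$. The limit $0$ is excluded, because $L_-\ge0$ on the half-line while $-\frac12\partial_z^2-1$ is not nonnegative there.

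Put $d=1-\zeta$. Integrating the equation from $z$ to infinity gives $-d'(z)\ge c\,d(z+1)$ for $1\le z\le R/2$. Thus $d(z)\ge(1+c)\,d(z+2)$ in that range. Together with the monotonicity of $d$ and the decay of $\eta$, this proves

$$0\le\rho\le Ce^{-c|z|},\qquad \rho\to\operatorname{sech}^2z\ \text{ locally uniformly}. \tag{10}$$

Note that a factor $e^{-c|z|}$ absorbs any fixed power of $1/\sigma$ if $c$ is reduced.

**Lemma 1.** *Let $\chi>0$ be the lowest eigenfunction of $L_+$, with eigenvalue $e_0$ and $\|\chi\|^2=4/3$. Then $\chi\le Ce^{-c|z|}$, $\chi\to\operatorname{sech}^2z$, and $e_0=-\frac34\varepsilon^2[1+o(1)]$. Moreover,*

$$\langle f,L_+f\rangle\ge c\,\|\sqrt\sigma f\|^2\qquad\text{for }f\perp\chi. \tag{11}$$

*Proof.* Differentiating the stationary equation gives $L_+\varphi'=-\varepsilon^2z\varphi$. Let $z_1$ be the first positive zero of $\varphi'$. The restriction of $\varphi'$ to $|z|<z_1$ is a trial function with negative energy, so $e_0<0$.

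By Eqs. (8) and (10), the potential $Q-3\rho$ exceeds $c\sigma$ outside a fixed interval. There $\chi''\ge c\sigma\chi$, which gives the exponential bound.

Limits of $\chi$ are then normalized eigenfunctions, with eigenvalue at most zero, of

$$L_\infty=-\tfrac12\partial_z^2+2-3\operatorname{sech}^2z .$$

This operator has spectrum $\{0,\frac32\}\cup[2,\infty)$ and kernel spanned by $\operatorname{sech}^2z$. Hence $\chi\to\operatorname{sech}^2z$. In the identity $e_0\langle\chi,\varphi'\rangle=-\varepsilon^2\langle\chi,z\varphi\rangle$, the two inner products tend to $4/3$ and $1$, which gives $e_0$.

If Eq. (11) failed, there would be a sequence $f\perp\chi$ with

$$\int\left(\tfrac12|f'|^2+Q|f|^2\right)dz=1,\qquad \liminf\,3\int\rho|f|^2dz\ge1 .$$

By the exponential bounds on $\rho$ and $\chi$, a local weak limit $f_\infty$ would be nonzero and orthogonal to $\operatorname{sech}^2z$, with $\langle f_\infty,L_\infty f_\infty\rangle\le0$. This contradicts the spectrum of $L_\infty$. ∎

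### C. Spatial form of the unstable mode

Let $\lambda=\Lambda/R$ with $\Lambda\in\mathcal D$. By (H1), $|\lambda|\gamma\le C\varepsilon^2/\sigma\le C\delta\sigma$. Equation (11) and the Lax-Milgram theorem therefore define an operator $G$, analytic in $\lambda$, such that

$$GF\perp\chi,\qquad (L_++\lambda\gamma)GF-F\in\operatorname{span}\chi,\qquad \|\sqrt\sigma\,GF\|\le C\|F/\sqrt\sigma\| .$$

We seek an even mode $U=\chi+f$, $W=\lambda Y$, with $f\perp\chi$. Apart from the $\chi$ component of its first equation, Eq. (2) is equivalent to the case $\beta=1$ of

$$f=-\lambda^2GY-\beta\lambda G\gamma\chi,\qquad (L_-+\lambda\gamma)Y=\beta\chi+f. \tag{12}$$

**Lemma 2.** *For small $\varepsilon$, Eq. (12) with $\beta=1$ has a unique even solution $Y=\eta w$, analytic in $\Lambda$. Uniformly on $\mathcal D$,*

$$\max_{0\le x\le1}|w+h|\to0,\qquad \|Y/\sqrt\sigma\|^2\le CR,\qquad \|Y\|^2_{z>R}\le CR\delta^2,\qquad \|\sqrt\sigma f\|^2\le C\varepsilon^3 .$$

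*Proof.* Take any sequence $\varepsilon\to0$, $\Lambda\in\mathcal D$, and even solutions of Eq. (12) normalized by

$$|\beta|+\mathcal N=1,\qquad \mathcal N=\max_{|z|\le R}|w|+R^{-1/2}\|Y/\sqrt\sigma\| .$$

Along a subsequence, $\beta$ and $\Lambda$ converge and $b$ converges weakly-$*$. We denote the limits by the same letters. The bound on $G$ and (H1) give

$$L_0Y=\beta\chi+\rho Y+r,\qquad r=f-\lambda\gamma Y,\qquad \|\sqrt\sigma f\|+\|\sqrt\sigma r\|\le C\varepsilon^2\sqrt R. \tag{13}$$

*(i) Outside the cloud.* The function $Z=Y-w(R)\eta$ vanishes at $z=R$ and satisfies $L_0Z=L_0Y$. For $z>R$ the potential of $L_0$ exceeds $c\delta$, while $\chi$ and $\rho$ are exponentially small. Hence

$$\|Z\|_{z>R}\le C\delta^{-3/2}\varepsilon^2\sqrt R=C\varepsilon\sqrt R .$$

With Eq. (9), this gives $\|Y\|^2_{z>R}\le CR\delta^2$.

*(ii) Gradient bound.* Since $L_0\eta=0$, we have $\eta^2w'(z)=2\int_z^\infty\eta L_0Y\,dz$. For $0\le z\le R$, Eqs. (8) and (9) give $\int_z^\infty\eta^2/\sigma\,dz\le CR\sigma(z)$. The Cauchy-Schwarz inequality then bounds the contribution of $r$ by $C\varepsilon\sqrt{\sigma(z)}$. Dividing by $\eta^2\ge c\sigma$,

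$$|w'|\le C\left(e^{-cz}+\varepsilon\,\sigma^{-1/2}\right),\qquad 0\le z\le R. \tag{14}$$

*(iii) The core.* On bounded intervals of $z$, $r\to0$ in $L^2$. So $w$ converges along a subsequence to a bounded even solution of

$$-\tfrac12w''-\operatorname{sech}^2z\;w=\beta\operatorname{sech}^2z .$$

The even solutions are $-\beta+\text{const}\times(z\tanh z-1)$, and only $-\beta$ is bounded.

*(iv) The halo.* By (iii) and Eq. (14), a subsequence of $w$, viewed as a function of $x$, converges uniformly on $[0,1]$. Its limit satisfies $w_\infty(0)=-\beta$ and $|\partial_xw_\infty|\le C(1-x)^{-1/2}$.

By Eq. (13), $R^2f$ is bounded in $L^2(dx)$ on compact subsets of $(0,1)$. Moreover, $(L_++\lambda\gamma)f+\lambda^2Y+\beta\lambda\gamma\chi$ is a bounded multiple of $\chi$. Test this relation against a smooth function of $x$ with compact support in $(0,1)$. On the support, $\chi$ is exponentially small, and $L_++\lambda\gamma$ acts on the test function as $2n+o(1)$. We obtain

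$$2\eta R^2f\rightharpoonup-\Lambda^2w_\infty .$$

Multiplying the first relation in Eq. (13) by $2R^2\eta$ gives

$$-\partial_x(\eta^2\partial_xw)=2R^2\eta(\beta\chi+\rho Y)+2\eta R^2f-2\Lambda R\gamma\eta^2w .$$

In the limit, $\partial_x(n\,\partial_xw_\infty)=(\Lambda^2+2\Lambda b)w_\infty$, and the flux vanishes at $x=1$. Therefore $w_\infty=-\beta h$.

*(v) Conclusion.* If $\beta\to0$, steps (i) and (iv) give $\mathcal N\to0$, contrary to the normalization. Thus $\mathcal N\le C|\beta|$ for all even solutions when $\varepsilon$ is small.

In particular, $L_-+\lambda\gamma+\lambda^2G$ is injective on even functions. It is a bounded perturbation of an operator with compact resolvent, so it is invertible, and the inverse is analytic in $\lambda$. The stated estimates follow from (i), (iv) and Eq. (13). ∎

### D. The eigenvalue and its real part

The remaining component of Eq. (2) is the scalar equation

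$$F(\Lambda):=\tfrac43e_0+\lambda\langle\chi,\gamma\chi\rangle+\lambda\langle\gamma\chi,f\rangle+\lambda^2\langle\chi,Y\rangle=0 .$$

By (H2) and Lemmas 1 and 2, we have $\langle\chi,\gamma\chi\rangle=\frac43\gamma(0)+o(\varepsilon)$ and $\langle\chi,Y\rangle\to-2$, while the third term is $O(\varepsilon^{7/2})$. Thus

$$R^2F=-2(\Lambda^2-2k\Lambda+1)+o(1)$$

uniformly on $\mathcal D$. Rouché's theorem gives a zero $\Lambda=\Lambda_0+o(1)$.

This does not yet resolve $\operatorname{Re}\lambda$, which may be much smaller than $|\lambda|$. For that we use an exact identity. Pairing the two equations (2) with $U$ and $W$ and adding gives

$$\langle U,L_+U\rangle+\langle W,L_-W\rangle+\lambda I=2i\lambda\operatorname{Im}\langle W,U\rangle,\qquad I=\int\gamma\left(|U|^2+|W|^2\right)dz .$$

The imaginary part reads $I\operatorname{Im}\lambda=2\operatorname{Re}\lambda\,\operatorname{Im}\langle W,U\rangle$. Since $|\langle Y,f\rangle|\le C\varepsilon$, we have $\langle W,U\rangle=\bar\lambda[-2+o(1)]$. Therefore

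$$\operatorname{Re}\lambda=\tfrac14I\,[1+o(1)]. \tag{15}$$

We now evaluate $I$.

* By (H2), (H3) and Lemma 1, $\int\gamma\chi^2dz=\frac43\gamma(0)+o(\Gamma_0)$.
* By Lemma 2, both $\int\gamma|f|^2dz$ and $|\lambda|^2\int_{|z|>R}\gamma|Y|^2dz$ are $O(\varepsilon^{7/3}\|\gamma\|_\infty)=o(\Gamma_0)$. The cross term between $\chi$ and $f$ is then also $o(\Gamma_0)$.
* The remaining term is $[1+o(1)](2/R)\int_0^1\gamma\eta^2|h|^2dx$. Splitting the integral at $n=M\delta$ shows that replacing $\eta^2$ by $n$ costs at most $C\Gamma_0/M+CM\varepsilon^{7/3}\|\gamma\|_\infty$. As $M$ is arbitrary, this is $o(\Gamma_0)$.

Hence

$$I=\frac43\gamma(0)+\frac2R\int_0^1\gamma n|h|^2dx+o(\Gamma_0).$$

Since $|h|\ge c$, Eq. (15) gives the expression in Eq. (6).

It remains to exclude other unstable modes, for which we use the standard energy count [15]. The form $\mathcal E=\langle u,L_+u\rangle+\langle v,L_-v\rangle$ obeys

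$$\dot{\mathcal E}=-2\int\gamma\left(|u_t|^2+|v_t|^2\right)dz\le0 .$$

Unstable solutions vanish as $t\to-\infty$, so $\mathcal E\le0$ on their span.

On even functions, $L_+$ and $L_-$ each have exactly one nonpositive eigenvalue, by Lemma 1 and Sturm's theorem. The even unstable space therefore has dimension at most two. On odd functions, $\mathcal E\le0$ holds only for the stationary phase mode $(0,\varphi)$. This completes the proof of Theorem 1. ∎

## IV. Soliton lifetimes vs. temperature

### A. The temperature law

We now insert the damping (3). Within the edge layer, $\Delta$ depends on the density used in the Hartree-Fock potential. We require only that $\Delta$ be even and continuous, with

$$\Delta\ge c\delta,\qquad \big|\Delta-|1-x^2|\big|\le C\delta .$$

The result is independent of any further detail of the layer.

**Theorem 2.** *Let $\varepsilon\to0$ with $\varepsilon^{2/3}=o(T)$ and $\alpha T^2=o(\varepsilon)$. Then*

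$$\frac1\tau=[1+o(1)]\,\alpha T\left[\frac{\Phi(1/T)}3+\frac{\varepsilon}{2\sqrt2}\int_0^1 n\,\Phi(n/T)\,\frac{P_\nu(x)^2}{P_\nu(0)^2}\,dx\right]. \tag{16}$$

*If in addition $T\to\infty$, then $1/\tau\sim\frac13C_\infty\alpha T^2$. If instead $T\to0$, then*

$$\frac1\tau\sim\alpha\left[\frac13\sqrt{\frac{\pi T}2}\;e^{-3/T}+c_*\,\varepsilon T^3\right],\qquad c_*=\frac{C_*}{4\sqrt2\,P_\nu(0)^2}\approx0.50 . \tag{17}$$

*Proof.* Since $\Phi(y)\le C_\infty/y$ and $\Delta\ge c\sigma$, we have $\gamma\sigma\le C\alpha T^2=o(\varepsilon)$. This gives (H1). It also gives $k\to0$ and $b\to0$, so Eq. (7) applies.

By continuity and Eq. (4), $\Phi(y_1)/\Phi(y)\to1$ whenever $|y_1-y|/\min(1,y)\to0$. For $|z|\le\varepsilon^{-1/2}$ we have $\Delta=1+O(\delta)$. This gives (H2) and $\gamma(0)\sim\alpha T\Phi(1/T)$.

The region where $n$ is comparable to $\min(T,1)$ gives $\Gamma_0\ge c\varepsilon\alpha T^2\min(T,1)$. On the other hand, $\varepsilon^{7/3}\|\gamma\|_\infty\le C\varepsilon\alpha T^2\delta$. So (H3) holds.

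In the halo integral, the region $n<M\delta$ contributes $O(\varepsilon\alpha T^2M\delta)=o(\Gamma_0)$. Elsewhere $\Delta$ may be replaced by $n$, with a relative error that vanishes as $\varepsilon\to0$ and then $M\to\infty$. This proves Eq. (16).

The core term has the limits given by Eq. (4). For $T\to\infty$ the halo term is smaller by a factor $O(\varepsilon)$. For $T\to0$, put $y=n/T$, so that

$$\int_0^1n\,\Phi(n/T)P_\nu^2\,dx=T^2\int_0^{1/T}y\,\Phi(y)\,\frac{P_\nu(x)^2}{2x}\,dy\sim\tfrac12C_*T^2 .$$

Here we used $P_\nu(1)=1$ and the exponential decay of $\Phi$. Equation (17) follows. ∎

The halo term dominates when $T\le T_0/\ln(1/\varepsilon)$, for any fixed $T_0<3$. In physical units the low-temperature law is

$$\frac1\tau\simeq0.50\;\omega_z\;\frac{4ma^2\mu}{\pi\hbar^2}\left(\frac{k_BT}{\mu}\right)^3 . \tag{18}$$

The exponent has a simple origin. The reservoir acts efficiently only where $\Delta\lesssim T$. This is a shell of relative width $T$ at the edge, in which $\gamma n\sim\alpha T^2$.

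### B. Comparison with the $T^{-4}$ scaling

The simulations of Ref. [7] have $\varepsilon=1/395$ and $\mu/k_B\approx190$ nK, and they cover 150–300 nK. The two ends of this range correspond to $1/T\approx1.26$ and $0.63$, where Eq. (3) gives $\Phi\approx0.049$ and $0.40$. The halo adds only a few percent in this window. The effective exponent is therefore

$$-\frac{\ln[\tau(300\,\mathrm{nK})/\tau(150\,\mathrm{nK})]}{\ln2}\approx1+\log_2\frac{0.40}{0.049}\approx4.0 .$$

The observed exponent thus follows from the reservoir rate, without fitting. It is the mean slope over one octave of a curve that passes from activated behavior to $T^{-2}$, and it is not a continuation of the scattering law of Refs. [4,5].

For the same trap, the leading-order core and halo terms are equal at $k_BT\approx0.35\mu$. At $k_BT=0.2\mu$ the halo term is more than a hundred times the core term.

### C. Oscillations of finite amplitude

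Theorems 1 and 2 concern small oscillations. The following extension uses the adiabatic approximation and is not claimed as a proof.

Let $s=t/R$, with dots denoting $\partial_s$. The soliton moves on $x=X(s)=A\sin s$, with energy $\frac43\kappa^3$, where $\kappa=\sqrt{1-A^2}$ [16]. Outside the core the phase obeys $\ddot\theta=\partial_x(n\,\partial_x\theta)$. At $x=X$ it jumps by

$$\Theta=2\arctan(\dot X/\kappa)-\pi,\qquad\text{so that}\qquad \dot\Theta=-\frac{2\kappa X}{n(X)} .$$

The core deficit $2\kappa$ is constant over a period, so $n\,\partial_x\theta+\dot X\dot\theta$ is continuous there.

Apply Green's identity with $P_{\nu_j}(-x)e^{-ijs}$, where $\nu_j(\nu_j+1)=j^2$. The Fourier coefficients of the phase at the edge then satisfy

$$j|\theta_j|=\pi\kappa M_j,\qquad M_j=\frac{\big|\langle e^{-ijs}X\,\partial_xP_{\nu_j}(X)\rangle_s\big|}{|\sin\pi\nu_j|},$$

where $\langle\cdot\rangle_s$ is the average over a period. No resonance occurs, because $\nu_j$ is never an integer for $j\ge1$.

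Equating the loss of soliton energy to $2\int\gamma|\psi_t|^2dz$ gives, for $T\ll\kappa^2$,

$$\frac{dA}{dt}=\frac{2\kappa^2}{3A}\big\langle\gamma(X)\dot X^2\big\rangle_s+\frac{\pi^2\alpha C_*T^3\kappa}{RA}\sum_{j\ge1}M_j^2 . \tag{19}$$

As $A\to0$ this reduces to $dA/dt=A/\tau$ with Eq. (17), by the identity $P_\nu(0)\,\partial_xP_\nu(0)=\sin(\pi\nu)/\pi$. At low temperature the second term dominates. The time to grow between any two fixed amplitudes below unity is then also proportional to $T^{-3}$.

### D. Comments on related work

The linear anti-damping coefficient of Ref. [7] is the Taylor expansion of $\frac12\int\gamma\operatorname{sech}^4z\,dz$. It gives the core term of Eq. (6), with corrections from derivatives of $\gamma$ at the center. These corrections are exponentially small at low temperature, like $\gamma(0)$ itself, and cannot produce Eq. (18). The homogeneous theory of Wright and Bradley [8] and the kinetic theory of Hurst *et al.* [10] do not contain the halo term either.

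The picture of a soliton as a point source of sound is due to Busch and Anglin [3]. They noted that it produces no dissipation in a finite trap without a reservoir. Radiative losses were studied further in Refs. [17–19]. Damping of collective modes by a static thermal cloud was treated in Refs. [12,20]. The present work shows that this second mechanism acts on the sound field of a soliton, determines its rate, and proves that it controls the lifetime at low temperature.

Equation (18) is a statement about the damping (3), which assumes a static, three-dimensional thermal cloud. Number-conserving scattering [4,5,21] provides additional decay channels, which may dominate in a given experiment. Theorem 1 does not depend on Eq. (3), and applies equally to other reservoir models of the form (1), including damping applied only in the outer part of the cloud. We have not addressed the distribution of individual lifetimes.

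## V. Conclusions

We have obtained the decay rate of a trapped dark soliton for position-dependent damping, with a vanishing relative error in the Thomas-Fermi limit. The rate is the sum of a core term and a term due to the sound field that the soliton drives throughout the cloud.

For the *ab initio* damping of the SGPE, the lifetime scales as $T^{-2}$ at high temperature and passes through the reported $T^{-4}$ behavior near $k_BT=\mu$. It then enters an activated regime, which is cut off by dissipation at the edge and gives way to $\tau\propto T^{-3}$.

The nonlocal mechanism could be tested by applying damping only in the outer part of the cloud. Local theories then predict no decay of a soliton near the center, whereas Eq. (6) predicts a definite nonzero rate.
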